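# Hitting a minor, parameterized by feedback vertex set: a complete dichotomy without ETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Sharma and Wiederrecht proved under ETH that, for $h\ge6$, hitting all $P_h$ minors takes time $2^{\Omega(t\log t)}$, where $t$ is the feedback vertex set number plus the treedepth. ETH has since been announced to be false. We prove their bound from $\mathrm{FPT}\ne\mathrm{W}[1]$, and for a much larger class of minors.

For the feedback vertex set number alone, we classify every graph $H$, connected or not. Hitting $H$ minors is single-exponential if $H$ has a cycle or all its components are minors of the chair. Otherwise the exponent $t\log t$ is optimal unless $\mathrm{FPT}=\mathrm{W}[1]$. This assumption cannot be weakened: for the previously open case $H=P_5$, the lower bound is equivalent to it.

## 1. Introduction

For a finite nonempty family $\mathcal F$ of graphs, *$\mathcal F$-Deletion* asks whether an $n$-vertex graph $G$ has a set $S$ of at most $k$ vertices such that $G-S$ has no minor in $\mathcal F$. Such an $S$ is a *solution*. We write $H$-Deletion when $\mathcal F=\{H\}$. Treewidth, treedepth, feedback vertex set number and vertex cover number are denoted by tw, td, fvs and vc.

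Call an algorithm **fast for the parameter $t$** if it is deterministic and runs in time $2^{o(t\log t)}n^{O(1)}$. Little-o is effective: $o(x)$ means at most $x/\iota(x)$ for a computable, nondecreasing, unbounded $\iota$. Constants may depend on $\mathcal F$.

### Previous results

Baste, Sau and Thilikos [3] solve every $\mathcal F$-Deletion problem in time $2^{O(\mathrm{tw}\log \mathrm{tw})}n^{O(1)}$, and hence in time $2^{O(\mathrm{fvs}\log \mathrm{fvs})}n^{O(1)}$. They also give an ETH-based dichotomy for connected $H$ and the parameter tw. Kim et al. [7] achieve $2^{O(k)}n^{O(1)}$ when $\mathcal F$ contains a planar graph. This gives $2^{O(\mathrm{fvs})}n^{O(1)}$ for planar $H$ with a cycle.

Lee, Sharma and Wiederrecht [9] show under ETH that $P_h$-Deletion, for $h\ge6$, has no fast algorithm for $\mathrm{fvs}+\mathrm{td}$. They also solve every $\mathcal F$-Deletion problem in time $2^{O(\mathrm{vc})}n^{O(1)}$. For the parameter fvs, they ask about $P_5$ and about a classification of all connected $H$.

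OpenAI and Anthropic have since announced refutations of ETH; see [11]. The reduction in [9] still gives a lower bound under Szeider's $k\times k$ Clique Hypothesis, also discussed in [11]. Molter [12] recovers a number of former ETH bounds under $\mathrm{FPT}\ne\mathrm{W}[1]$, for example for Disjoint Paths and Cycle Packing. Koana and Kumabe [8] prove that several subexponential lower bounds are equivalent to this assumption. None of our proofs depends on the status of ETH.

### New results

The *chair* is $K_{1,3}$ with one edge subdivided. Call a tree

- **small** if it is a minor of the chair, that is, $K_1,K_2,P_3,P_4,K_{1,3}$ or the chair;
- **medium** if it is not small and has a vertex cover of size at most two, such as $P_5$ and $K_{1,4}$;
- **large** otherwise, such as $P_h$ for $h\ge6$.

**Theorem 1 (dichotomy).** Let $H$ be any graph.

(a) If $H$ has a cycle, or all its components are small trees, then $H$-Deletion is solvable in time $2^{O(\mathrm{fvs})}n^{O(1)}$.

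(b) Otherwise it has no fast algorithm for fvs unless $\mathrm{FPT}=\mathrm{W}[1]$.

**Theorem 2.** Let $H$ be a forest with a large component. Then $H$-Deletion has no fast algorithm for $\mathrm{fvs}+\mathrm{td}$ unless $\mathrm{FPT}=\mathrm{W}[1]$. It has none for fvs unless $\mathrm{FPT}=\mathrm{W}[\mathrm{SAT}]$.

**Theorem 3.** Let $H$ be a medium tree. Then $H$-Deletion has a fast algorithm for fvs if and only if $\mathrm{FPT}=\mathrm{W}[1]$.

Theorem 2 strengthens the main theorem of [9] in both its hypothesis and its scope. Indeed, ETH and the $k\times k$ Clique Hypothesis each imply $\mathrm{FPT}\ne\mathrm{W}[1]$, which implies $\mathrm{FPT}\ne\mathrm{W}[\mathrm{SAT}]$. Theorem 1 answers both questions above, and Theorem 3 shows that its hypothesis is necessary.

All our lower bounds match the algorithm of [3]. They hold even if a minimum feedback vertex set is given, since one can be computed in time $2^{O(\mathrm{fvs})}n^{O(1)}$ [5].

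**Origin of the ideas.** Encoding choices by permutations goes back to [10]. Attaching the outputs of a tree gadget to row and column vertices is from [9], which builds on the clause gadget of Donkers and Jansen [6]. Writing a parameterized witness in binary is classical [1].

We replace the clause gadget by a tree that evaluates any monotone formula. For large trees, hashing inside the formula enforces consistency. For medium trees, nested disjunctions let us use each row–column pair only twice, which avoids the $K_{2,3}$ obstacle identified in [9].

## 2. Tools

We use the following standard facts. See [5] for tree decompositions, sunflowers and Multicoloured Clique.

**(T1) Sparsity** (Mader's theorem and [14]). For every $H$ there is an integer $c$ with the following property. Every $H$-minor-free graph $J$ has at most $c|V(J)|$ edges, and for each $Y\subseteq V(J)$ the vertices outside $Y$ have at most $c(|Y|+1)$ distinct neighbourhoods in $Y$.

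**(T2) Minors** [15]. Containment of a fixed minor is testable in polynomial time. Graphs excluding a fixed planar minor have bounded treewidth.

**(T3) Types** [2, 4]. Two graphs containing a vertex set $Q$ are *$Q$-equivalent* if, whenever the same graph is glued to both along $Q$, the results are both $\mathcal F$-minor-free or both not. For bounded $|Q|$ there are finitely many MSO-definable *types*, and graphs of the same type are $Q$-equivalent. On graphs of bounded treewidth, one can compute in polynomial time the type, and a minimum set disjoint from $Q$ whose deletion produces a prescribed type.

**(T4) Hashing** [13]. In time $2^{O(r)}|U|^{O(1)}$ one can construct a family of maps $U\to[r]$ such that every set of at most $r$ elements is mapped injectively by one of them.

**(T5) Closure.** Closing a set of nodes in a rooted tree under lowest common ancestors at most doubles its size. Each component of the rest is then adjacent to at most one node of the set above it and at most one below it.

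**(T6)** If $N\le f(\kappa)\log m$ with $f$ computable, then $2^{o(N)}\le m+f'(\kappa)$ for a computable $f'$. Indeed, either $\iota(N)\ge f(\kappa)$, or $N$ is bounded in terms of $\kappa$.

Let $D_{p,q}$ be the double star with two adjacent centres carrying $p$ and $q$ leaves. Let $D'_{p,q}$ be obtained from it by subdividing the central edge. Every small tree other than $K_1$ is a $D_{p,q}$ with $p+q\le3$. The medium trees are exactly

- $K_{1,d}$ with $d\ge4$;
- $D_{p,q}$ with $p\ge q\ge1$ and $p+q\ge4$;
- $D'_{p,q}$ with $p\ge q\ge1$.

## 3. Trees evaluate monotone formulas

In our formulas, AND gates have any positive fan-in and OR gates have fan-in two. A longer disjunction stands for a balanced tree of OR gates.

A *proof tree* of a monotone formula is obtained by starting at the root and taking all children of each AND gate reached and exactly one child of each OR gate reached. The formula is true exactly when some proof tree has only true leaves.

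**Lemma 4.** Fix a tree $H$ with $h\ge3$ vertices. From a monotone formula $\Psi$ of depth $d$ one can construct in polynomial time a tree $T$ of radius $O(d+1)$. It comes with vertex-disjoint copies of $H$, called *cells*, and an *output* vertex $y_\lambda$ for each leaf $\lambda$ of $\Psi$. Call a set consisting of exactly one vertex from each cell a *transversal*.

(i) If $S$ is a transversal and $T-S$ has no copy of $H$, then some proof tree has $y_\lambda\notin S$ for all its leaves $\lambda$.

(ii) For each proof tree $W$ there is a transversal $S$ such that all components of $T-S$ have fewer than $h$ vertices. Moreover, the surviving outputs are exactly those of the leaves of $W$, and they are isolated in $T-S$.

*Proof.* Fix a leaf $\ell$ of $H$ with neighbour $p$. In a cell, call the copy of $p$ the *head* and the copy of $\ell$ the *tip*. For each node $\gamma$ of $\Psi$, create a cell with head $a_\gamma$ and tip $y_\gamma$. Then add the following.

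- For an AND gate $\gamma$, take a new copy of $H-\ell$ and identify its vertex $p$ with $y_\gamma$. Join $y_\gamma$ to $a_\delta$ for each child $\delta$.
- For an OR gate $\gamma$ with children $\delta_1,\delta_2$, create two more cells, with heads $b_1,b_2$ and tips $z_1,z_2$. Add the edges $b_ia_{\delta_i}$. Take a new copy $H_\gamma$ of $H$, which is not a cell, and identify three distinct vertices of it with $y_\gamma,z_1,z_2$.
- Attach a new pendant vertex to the head of the root's cell.

The result is a tree of radius $O(d+1)$.

(i) The root's cell, with its tip replaced by the pendant vertex, is a copy of $H$. So the root's tip is not in $S$. Now suppose $y_\gamma\notin S$.

If $\gamma$ is an AND gate and $\delta$ is a child, then $a_\delta$ and the new copy of $H-\ell$ form a copy of $H$. Thus $a_\delta\in S$, and so $y_\delta\notin S$.

If $\gamma$ is an OR gate, then $S$ meets $H_\gamma$ in some $z_i$. The rest of the cell of $z_i$ survives and forms a copy of $H$ with $a_{\delta_i}$. Thus $a_{\delta_i}\in S$ and $y_{\delta_i}\notin S$.

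Descending from the root gives the proof tree.

(ii) Delete $a_\gamma$ if $\gamma\in W$, and $y_\gamma$ otherwise. At each OR gate, delete $z_i$ if $\delta_i\in W$, and $b_i$ otherwise.

This destroys all head–tip edges, all edges $y_\gamma a_\delta$ and $b_ia_{\delta_i}$, and the pendant edge at the root. Without these edges, $T$ is a disjoint union of copies of $H-\ell$, the graphs $H_\gamma$, and isolated vertices, which include all outputs. Each $H_\gamma$ loses $y_\gamma$ if $\gamma\notin W$, and some $z_i$ if $\gamma\in W$. ∎

**The instance of a formula.** Suppose the variables of $\Psi$ are $x_{uv}$ with $u\in R$ and $v\in C$, where $R$ and $C$ are disjoint. For integers $\alpha,\beta\ge0$, define $G(\Psi,\alpha,\beta)$ as follows.

1. Add the vertices of $R\cup C$ to $T$.
2. Join the output of each leaf labelled $x_{uv}$ to $u$ and to $v$.
3. Attach $\alpha$ pendant vertices to each vertex of $R$, and $\beta$ to each vertex of $C$.

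The budget $B$ is the number of cells. Hence every solution is a transversal, and Lemma 4(i) applies to it. Moreover,
$$\mathrm{fvs}\le |R|+|C|,\qquad \mathrm{td}\le |R|+|C|+O(d+1).\tag{1}$$

Our formulas may contain empty disjunctions or the constant false. We simplify these away. If the whole formula becomes false, we output the no-instance $(H,0)$.

## 4. Large trees

**Proposition 5.** Fix a large tree $H$. Let $\varphi$ be a formula with $N\ge2$ variables, depth $d$, and negations only at the leaves. In time $2^{O(N/\log N)}|\varphi|^{O(1)}$ one can construct an instance of $H$-Deletion that has a solution if and only if $\varphi$ is satisfiable. It has $\mathrm{fvs}=O(N/\log N)$ and $\mathrm{td}=O(N/\log N+d)$.

*Proof.* Let $h=|V(H)|$. Let $s$ be the least power of two with $s\log_2 s\ge N$, so $s=O(N/\log N)$. Pad the variables and split them into $s$ blocks of $\log_2 s$ bits. An assignment is then a map $[s]\to[s]$.

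By sorting, every assignment can be written as $\sigma\circ\pi$, with $\pi$ a permutation and $\sigma$ nondecreasing. There are at most $4^s$ nondecreasing maps $\sigma$.

Let $R$ and $C$ be two copies of $[s]$. Define a monotone formula $\varphi_\sigma$ as follows. Replace each literal of $\varphi$ from block $i$ by the disjunction of those $x_{ij}$ for which the block value $\sigma(j)$ satisfies the literal. Then take the conjunction with $\bigwedge_i\bigvee_j x_{ij}$.

Put $r=2hs$, and let $\mathcal H$ be the family of maps $[s]^2\to[r]$ from (T4). For $f\in\mathcal H$ and $I\subseteq[r]$, obtain $\varphi_{\sigma,f,I}$ from $\varphi_\sigma$ by setting $x_{ij}$ to false whenever $f(i,j)\notin I$. Let
$$\Psi=\bigwedge_{f\in\mathcal H}\ \bigvee_{I\subseteq[r],\,|I|=s}\ \bigvee_{\sigma}\ \varphi_{\sigma,f,I}.$$
This formula has size $2^{O(s)}|\varphi|$ and depth $O(s+d)$. Output $G=G(\Psi,0,0)$. The parameter bounds follow from (1).

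Suppose $\sigma\circ\pi$ satisfies $\varphi$. Make exactly the variables $x_{i,\pi(i)}$ true. For each $f$, choose $I$ containing all values $f(i,\pi(i))$. This shows that $\Psi$ is true. Apply Lemma 4(ii) to a proof tree with true leaves. Each component of $G-S$ has fewer than $h$ vertices or is some $K_{2,m}$. Every minor of $K_{2,m}$ has a vertex cover of size at most two, so $S$ is a solution.

Conversely, let $S$ be a solution, and let $L\subseteq[s]^2$ be the set of labels of surviving outputs. By Lemma 4(i), making the variables in $L$ true satisfies $\Psi$.

View $L$ as a bipartite graph on $2s$ vertices. Then $G-S$ contains a subdivision of $L$. If $|L|>2hs$, then $L$ has a subgraph of minimum degree at least $h$, which contains every tree on $h$ vertices. Hence $|L|\le r$.

Choose $f$ injective on $L$, and then $I$ and $\sigma$ such that $L$ satisfies $\varphi_{\sigma,f,I}$. The set $L'=L\cap f^{-1}(I)$ satisfies $\varphi_\sigma$, so it has an element in every row. Since $|L'|\le s$, it is the graph of a function $\pi:[s]\to[s]$. Thus $\sigma\circ\pi$ satisfies $\varphi$. ∎

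**Proof of Theorem 2 when $H$ is a tree.** Consider the question whether an $m$-vertex graph has a clique of size $\kappa\ge2$. Use $\kappa$ blocks of $\lceil\log_2 m\rceil$ variables. For each pair of blocks, and each pair of values that does not name an edge, add a clause forbidding those values.

This CNF formula has polynomial size, $N=\kappa\lceil\log_2 m\rceil$ variables, and depth $O(\log N)$. By Proposition 5, a fast algorithm for $\mathrm{fvs}+\mathrm{td}$ decides it in time $2^{o(N)}m^{O(1)}$. By (T6), $\mathrm{FPT}=\mathrm{W}[1]$.

The defining problem of $\mathrm{W}[\mathrm{SAT}]$ asks whether a formula on $m$ variables has a satisfying assignment with exactly $\kappa$ true variables. Use the same blocks. Replace each variable $v$ by "some block names $v$", and require that the blocks name distinct variables. The new formula has polynomial size. The bound on fvs in Proposition 5 does not depend on depth, so a fast algorithm for fvs gives $\mathrm{FPT}=\mathrm{W}[\mathrm{SAT}]$. ∎

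## 5. Medium trees

Given $\alpha$ and $\beta$, define the *ring* $O_\ell$ as follows. Take a cycle of length $4\ell$ whose alternate vertices are $r_1,c_1,\dots,r_\ell,c_\ell$. Attach $\alpha$ pendant vertices to each $r_i$ and $\beta$ to each $c_i$.

**Lemma 6.** For each medium tree $H$ there are $\alpha,\beta\ge0$ such that $O_\ell$ has an $H$ minor exactly when $\ell\ge2$.

*Proof.* For $\ell\ge2$, the ring $O_2$ is a minor of $O_\ell$. Write its cycle as $r_1y_1c_1y_2r_2y_3c_2y_4$. We first choose $\alpha,\beta$ and find $H$ in $O_2$.

- For $K_{1,d}$ take $(\alpha,\beta)=(d-3,0)$. Contracting $r_1y_1c_1y_2r_2$ gives a vertex of degree $2d-4\ge d$.
- For $D_{p,1}$, where $p\ge3$, take $(p-2,0)$. Contract the same path to the first centre. Its pendant vertices and $y_4$ give $2p-3\ge p$ leaves. The second centre is $y_3$, with leaf $c_2$.
- For $D_{p,q}$ with $q\ge2$, take $(q-1,p-2)$. Contract $r_1y_1c_1y_2$ to the first centre. Its pendant vertices and $y_4$ give $p+q-2\ge p$ leaves. The second centre is $r_2$, whose pendant vertices and $y_3$ give $q$ leaves.
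- For $D'_{p,q}$ take $(p-1,q-1)$. Use the centres $r_1,c_1$, the middle vertex $y_1$, and the additional leaves $y_4,y_2$.

The ring $O_1$ has $\alpha+\beta+4$ vertices. In the last three cases this is $|V(H)|-1$. In the first case it equals $|V(H)|$, so an $H$ minor would be a subgraph. But there $O_1$ has maximum degree $d-1$. ∎

**Proposition 7.** For a medium tree $H$, a fast algorithm for $H$-Deletion with parameter fvs implies $\mathrm{FPT}=\mathrm{W}[1]$.

*Proof.* Take an instance of Multicoloured Clique with $m$ vertices and colour classes $V_1,\dots,V_\kappa$, where $\kappa\ge2$. Let $s$ be least with $s!\ge m^2$, so $s\log s=O(\log m)$.

For each unordered pair $\{a,b\}$ of colours, create new sets $R_{ab}$ and $C_{ab}$ of size $s$. Assign to the edges $e$ between $V_a$ and $V_b$ distinct perfect matchings $M_e$ between $R_{ab}$ and $C_{ab}$. Let $R$ and $C$ be the unions of these sets, and put
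$$\Psi=\bigwedge_{a}\ \bigvee_{v\in V_a}\ \bigwedge_{b\ne a}\ \bigvee_{w\in N(v)\cap V_b}\ \bigwedge_{(i,j)\in M_{vw}}x_{ij}.$$
This formula has polynomial size. Output $G=G(\Psi,\alpha,\beta)$, with $\alpha,\beta$ from Lemma 6.

A proof tree chooses a vertex $v_a\in V_a$ for each $a$. For each *ordered* pair $(a,b)$ it also chooses an edge $e_{a,b}$ from $v_a$ to $V_b$.

A multicoloured clique gives a proof tree with $e_{a,b}=e_{b,a}$ for all $a\neq b$. Let $S$ be given by Lemma 4(ii). Each pair in a chosen matching labels exactly two surviving outputs, and no other output survives. So each component of $G-S$ is a copy of $O_1$ or has fewer than $|V(H)|$ vertices. Hence $S$ is a solution.

Conversely, a solution leaves all outputs of some proof tree. Suppose $e_{a,b}\ne e_{b,a}$. The two perfect matchings differ, so their union contains an alternating cycle of length $2\ell\ge4$. The corresponding outputs and pendant vertices give a surviving $O_\ell$, contrary to Lemma 6. Therefore $e_{a,b}=e_{b,a}=v_av_b$ for all $a\ne b$, and the vertices $v_a$ form a clique.

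By (1), $t=\mathrm{fvs}(G)\le\kappa^2s$. Thus $t\log t=O(\kappa^3\log m)$, and (T6) finishes the proof. ∎

## 6. Disconnected forests

We now complete the proofs of Theorems 1(b) and 2, using a copying trick from [6].

Choose a component $H_0$ of $H$ with the most vertices among the non-small components (for Theorem 1(b)) or among the large ones (for Theorem 2). Any component with an $H_0$ minor is also non-small, respectively large, and so is isomorphic to $H_0$. Hence $H$ is the disjoint union of $\mu\ge1$ copies of $H_0$ and an $H_0$-minor-free forest $H'$.

In every instance $(G,B)$ of $H_0$-Deletion constructed above, $G$ contains $B$ disjoint copies of $H_0$. Put $B^*=(2\mu-1)B$. Let $G^*$ consist of $2\mu-1$ copies $G_j$ of $G$ and $B^*+1$ copies of $H'$. This changes fvs and td by at most constant factors.

A solution of $(G,B)$, used in every $G_j$, leaves no $H_0$ minor in $G^*$, and hence no $H$ minor.

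Conversely, let $S$ solve $H$-Deletion on $(G^*,B^*)$. Put $S_j=S\cap V(G_j)$, and let $u_j$ be the maximum number of disjoint $H_0$ minors in $G_j-S_j$. Some copy of $H'$ avoids $S$, so $\sum_j u_j\le\mu-1$. Also $|S_j|\ge B-u_j$.

At least $\mu$ indices have $u_j=0$. If all of them had $|S_j|>B$, then $|S|\ge B^*+\mu-(\mu-1)>B^*$. So some $S_j$ solves $(G,B)$. The two instances are therefore equivalent, and the lower bounds for $H_0$ transfer to $H$. ∎

## 7. Single-exponential algorithms

The first proposition follows the method of Kim et al. [7]. We observe that it needs no planar member of $\mathcal F$ once a treewidth modulator is given.

**Proposition 8.** Fix $\mathcal F$ and $\eta$. Given a set $X$ with $\mathrm{tw}(G-X)\le\eta$, one can solve $\mathcal F$-Deletion in time $2^{O(k+|X|)}n^{O(1)}$.

*Proof.* Guess $S\cap X$ and delete it, reducing $k$ accordingly. We now seek a solution disjoint from $X$. Let $c$ be as in (T1). Call a connected set in $G-X$ *wide* if it has more than $c$ neighbours in $X$.

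Suppose $p$ disjoint wide sets avoid a solution. Contracting them gives $(c+1)p\le c(|X|+p)$, so $p\le c|X|$. Thus, if a solution exists, there are at most $c|X|+k$ disjoint wide sets.

Take a rooted tree decomposition of $G-X$ of width at most $\eta$. Let $V_u$ be the union of the bags at and below node $u$. Start with $U=V(G)\setminus X$. While $U$ contains a wide set, mark a lowest node $u$ such that $V_u\cap U$ contains one, and remove $V_u$ from $U$. The wide sets found are disjoint, so we reject the guess if more than $c|X|+k$ nodes are marked.

Every wide set meets a marked bag. Otherwise, consider the first step at which $V_u$ meets it. Being connected and disjoint from the bag of $u$, it lies in $V_{u'}\cap U$ for a child $u'$. This contradicts the choice of $u$.

Close the marked nodes as in (T5), and let $Z$ be the union of their bags. Then $|Z|=O(k+|X|)$, and each component of $G-X-Z$ has at most $c+2\eta+2$ neighbours. Guess and delete $S\cap Z$, and let $Y$ be what remains of $X\cup Z$.

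Group the components of $G-Y$ by their neighbourhoods. At most $k$ groups meet a solution. Contracting one component in each other group and applying (T1) shows that there are at most $k+c(|Y|+1)$ groups. We reject the guess if there are more.

For a group $P$ with neighbourhood $Q$, the graph $G[P\cup Q]$ has bounded treewidth. For each type, compute by (T3) a minimum subset of $P$ whose deletion gives that type. In any solution, $S\cap P$ can be replaced by one of these boundedly many sets. Try all $2^{O(k+|X|)}$ combinations and test each by (T2). ∎

**Proposition 9.** Suppose all components of $H$ are small. Given a tree decomposition of $G$ of width $w$, one can solve $H$-Deletion in time $2^{O(w)}n^{O(1)}$.

For connected $H$ this is due to [3].

*Proof.* The graph $H$ has maximum degree at most three, and every subdivision of $H$ contains $H$. So containing $H$ as a minor is the same as containing it as a subgraph. Let $H_1,\dots,H_m$ be its components and let $h=|V(H)|$.

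Consider tuples $(\mathcal A_1,\dots,\mathcal A_m)$, where $\mathcal A_i$ is a family of vertex sets of size at most $|V(H_i)|$. Call a tuple *blocking* if there are no pairwise disjoint $A_1\in\mathcal A_1,\dots,A_m\in\mathcal A_m$. We claim that $G-S$ has no copy of $H$ exactly when some blocking tuple of bounded size satisfies:

$(*)$ For each $i$, every copy of $H_i$ in $G-S$ contains a member of $\mathcal A_i$.

Sufficiency is immediate. For necessity, start with the vertex sets of all copies of each $H_i$ in $G-S$. While some family contains a sunflower with $h+1$ members, replace these members by their core. This preserves $(*)$. It also keeps the tuple blocking, because any set of at most $h$ vertices that avoids the core avoids some member of the sunflower. By the sunflower lemma, the final families have bounded size.

Enumerate the $n^{O(1)}$ blocking tuples of bounded size. Fix one, and let $W$ be the union of its sets. Then $(*)$ holds exactly when, for each $i$ and each $Y\subseteq W$ meeting all members of $\mathcal A_i$, the graph $G-S-Y$ has no copy of $H_i$. Indeed, if a copy violates $(*)$, take $Y$ to be $W$ minus that copy.

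So we must enforce boundedly many conditions of the form "$G-S-Y$ has no $H_i$". For $H_i=K_1$ this just prescribes vertices to delete. Otherwise $H_i=D_{p,q}$ with $p+q\le3$. Let $\tau(uv)$ count the triangles on the edge $uv$. By Hall's theorem, $uv$ is the central edge of a $D_{p,q}$ with $p$ leaves at $u$ exactly when
$$\deg u>p,\qquad \deg v>q,\qquad \deg u+\deg v-2-\tau(uv)\ge p+q .$$
The last inequality is automatic if either degree is at least five. So the test depends only on these three numbers truncated at five.

Use dynamic programming on a nice tree decomposition. A state specifies the deleted vertices of the bag. For each condition, and each surviving vertex or edge of the bag, it stores a guess of the final truncated degree or triangle count, together with a running truncated count.

An edge or triangle is counted when its first vertex is forgotten; at that time all its vertices are in the bag. Guesses are verified when their vertex or edge leaves the bag. At joins, guesses must agree and counts are added. The guesses on every edge must exclude the relevant double star.

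By (T1) we need only consider states in which the bag has $O(w+1)$ surviving edges. Hence there are $2^{O(w)}$ states. ∎

**Proof of Theorem 1(a).** Compute a minimum feedback vertex set $X$. If $H$ has a cycle, then $G-X$ is $H$-minor-free. So we may assume $k<|X|$ and apply Proposition 8. Otherwise apply Proposition 9 with $w\le|X|+1$. ∎

## 8. The assumption is necessary

We prove the remaining direction of Theorem 3. Fix a medium tree $H$ and assume $\mathrm{FPT}=\mathrm{W}[1]$. Note that $H$ is a minor of $K_{2,q}$ for some constant $q$.

Let $t=\max(2,\mathrm{fvs}(G))$ and let $g\ge2$ be an integer. Call a quantity *moderate* if it is at most
$$2^{f(g)\,t+O(t\log t)/g}\,n^{O(1)}$$
for a computable $f$. Throughout this section, constants hidden in $O(\cdot)$ are independent of $g$.

We give one algorithm that, given $g$, runs in moderate time. Letting $g$ grow computably with $t$, slowly enough that $f(g)\le\sqrt{\log t}$ for large $t$, then gives a fast algorithm.

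Compute a minimum feedback vertex set $X$, and guess and delete $S\cap X$. From now on $|X|\le t$, the graph $F=G-X$ is a forest, and solutions lie in $F$. The plan is to split $F$ into $O(g)$ regions, tabulate the partial solutions of each, and combine the tables with the assumed algorithm for Clique.

### 8.1 Compression

The following is standard protrusion replacement.

**Lemma 10.** Given an $H$-minor-free graph $J$ and $Q\subseteq V(J)$, one can compute in polynomial time a $Q$-equivalent graph $\mathrm{cp}(J,Q)$ with $O(|Q|+1)$ vertices and edges.

*Proof.* By (T2), $J$ has a rooted binary tree decomposition of bounded width. Mark the root and one bag for each vertex of $Q$, and close as in (T5). The unmarked nodes form $O(|Q|+1)$ subtrees. The vertices occurring only in one such subtree attach to the rest of $J$ through at most two marked bags. Replace each such part by a fixed representative of its type, with these bags as boundary. ∎

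### 8.2 Regions

Root the trees of $F$ and number its vertices in depth-first preorder. A *region* is a set $P\subseteq V(F)$ that is a union of at most two intervals and whose neighbourhood $\partial P$ in $F$ has size at most two. There are $O(n^4)$ regions.

Given $S$ and any $P\subseteq V(F)$, call $x\in X$ *active in $P$* if some component of $F[P]-S$ is adjacent both to $x$ and to another vertex of $X$. Let $a(P)$ be the number of active vertices. It is monotone in $P$.

**Lemma 11.** If $S$ is a solution, then $V(F)$ can be partitioned into a set $Z$ of $O(g)$ vertices and $O(g)$ regions $P_i$ with $\partial P_i\subseteq Z$ and $a(P_i)\le2t/g$.

*Proof.* We first show that any disjoint sets $U_i\subseteq V(F)$ satisfy
$$\sum_i a(U_i)=O(t).\tag{2}$$
Contract each component of each $F[U_i]-S$ that has at least two neighbours in $X$, and assign to it a pair of these neighbours. The assigned pairs form a minor of $G-S$ on $X$, so by (T1) there are $O(t)$ distinct pairs. Each pair is assigned fewer than $q$ times, since $G-S$ has no $K_{2,q}$ minor. Thus there are $O(t)$ contracted vertices. By (T1) they have $O(t)$ edges to $X$, which proves (2).

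Repeatedly choose a lowest vertex whose remaining subtree has $a>t/g$, put it in $Z$, and remove that subtree. By (2) there are $O(g)$ steps. Close $Z$ under lowest common ancestors within each tree. Every component of $F-Z$ now has $a\le t/g$.

At most $|Z|$ components have a vertex of $Z$ below them. By (T5), each is a full subtree minus a full subtree, and hence a region.

The other components are full subtrees. Regard the roots of $F$ as siblings, and group these components into maximal runs with consecutive sibling roots. A run can be interrupted only by a sibling whose subtree meets $Z$. Charging that sibling to the topmost vertex of $Z$ in its subtree shows that there are at most $2|Z|+1$ runs.

Cut each run greedily into blocks in which the values of $a$ sum to at most $2t/g$, and to more than $t/g$ except possibly in the last block. By (2) there are $O(g)$ blocks. Each is a region. Its components are pairwise nonadjacent, so it has $a\le2t/g$. ∎

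### 8.3 Tables

Fix a region $P$, a set $Q\subseteq\partial P$ of kept boundary vertices, and a set $A\subseteq X$ with $|A|\le2t/g$.

For $S\subseteq U\subseteq P$, let $J_U(S)$ be the subgraph of $G$ on $X\cup Q\cup(U\setminus S)$ formed by the edges with an end in $U\setminus S$. Call $S$ *admissible for $U$* if $J_U(S)$ is $H$-minor-free and all vertices active in $U$ belong to $A$.

**Lemma 12.** In moderate time one can compute a list $\mathcal L(P,Q,A)$ of sets admissible for $P$ with the following property. For every $S$ admissible for $P$, some listed $S'$ has $|S'|\le|S|$, and $J_P(S')$ is $(X\cup Q)$-equivalent to $J_P(S)$.

*Proof.* Build $P$ from singletons by binary disjoint unions: in the forest $F[P]$, add child subtrees to their parent one at a time, and finally unite the components. Each intermediate set $U$ has at most one vertex with a neighbour in $P\setminus U$.

Let $S$ be admissible for $U$. Let $b$ consist of that vertex if it exists and is not in $S$, and let $b=\emptyset$ otherwise. Each component of $F[U]-S$ either has all its $X$-neighbours in $A$, or has a unique $X$-neighbour $x\notin A$. Sorting the components accordingly writes $J_U(S)$ as a union of

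- a graph $J_0$ with boundary $A\cup Q\cup b$, and
- for each $x\in X\setminus A$, a graph $J_x$ with boundary $\{x\}\cup Q\cup b$.

These graphs overlap only in $Q\cup b$.

The *signature* of $S$ consists of $b$, the $X$-neighbourhood of the component containing $b$, and the compressions of $J_0$ and of all $J_x$ with respect to their boundaries. Non-boundary vertices are numbered consecutively in each compression.

The compression of $J_0$ has $O(|A|+1)$ vertices and edges, and the others have bounded size. So the number of signatures is at most $2^{O(t)}(|A|+2)^{O(|A|+1)}$, which is moderate.

For each intermediate $U$ we store at most one set per signature. For a singleton, try both subsets. For $U=U_1\cup U_2$, try all unions of sets stored for $U_1$ and $U_2$. Discard inadmissible sets, and keep a smallest set of each signature. The list is what is stored for $P$.

To see correctness, let $S$ be admissible for $P$. Then each $S\cap U$ is admissible for $U$. Suppose we replace $S\cap U$ by another admissible set with the same signature. This preserves the $(X\cup Q)$-equivalence class of $J_P(S)$, because $J_U$ meets the rest only in $X\cup Q\cup b$. It also preserves admissibility: only the component containing $b$ can extend outside $U$, and its $X$-neighbourhood is unchanged.

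Proceeding bottom-up, we can therefore replace each $S\cap U$ by a stored set without increasing its size. ∎

### 8.4 Combining the tables

Since $\mathrm{FPT}=\mathrm{W}[1]$, we can solve in moderate time any constraint satisfaction problem with $g^{O(1)}$ variables, moderate domains, and explicit constraints of arity at most three. Indeed, it reduces to Multicoloured Clique with one colour per constraint and one vertex per satisfying tuple. We express our problem as a disjunction of moderately many such instances.

**Choosing the deletion set.** Compute all lists of Lemma 12. Guess the size of $Z$ and the number of regions, both $O(g)$. Introduce the following variables.

- For each index $j$ of $Z$, one variable chooses a vertex $z_j$ of $F$ and whether it is deleted.
- For each region index $i$, one variable chooses $P_i,Q_i,A_i$, a set $S_i\in\mathcal L(P_i,Q_i,A_i)$, and the indices $j$ of the vertices of $\partial P_i$.

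Binary constraints say that the $z_j$ and $P_i$ are pairwise disjoint, that the indices are correct, and that $Q_i$ is the kept part of $\partial P_i$. Using variables for running sums, ternary constraints say that the sizes add up to $|V(F)|$ and that at most $k$ vertices are deleted in total.

Let $S$ be the total deletion set. By Lemmas 11 and 12, if any solution exists, then some such choice makes $G-S$ $H$-minor-free. It remains to express this last condition.

**A smaller graph.** The graph $G-S$ is the union of $G[X\cup Z]-S$ and the graphs $J_{P_i}(S_i)$. Replace each of the latter by its compression with respect to $X\cup Q_i$. The resulting graph $J^*$ is $H$-minor-free exactly when $G-S$ is.

Name its vertices from a fixed set $\Omega$ of size $O(gt)$, consisting of $X$, the indices $j$, and $O(t)$ private names for each region. Unused names are isolated vertices, which do not affect $H$ minors. Then $J^*$ is the union of $O(g^2)$ graphs on $\Omega$, each determined by at most two variables. Call these graphs *pieces*.

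**Certifying that $J^*$ has no $H$ minor.** If $J^*$ is $H$-minor-free, it has bounded treewidth. Greedily deleting $O(g^2)$ bags then leaves components of size at most $\lceil t/g\rceil$. Grouping these gives a partition of $\Omega$ into a set $W$ of size $O(g^2)$ and $O(g^2)$ pairwise nonadjacent parts $\Omega_r$ of size at most $2\lceil t/g\rceil$.

We make two more guesses.

1. We guess this partition. There are $g^{O(gt)}$ possibilities.
2. For each $r$ we guess a graph $K'_r$ on $O(g^2)$ vertices containing $W$, such that gluing all the $K'_r$ along $W$ gives an $H$-minor-free graph. The number of possibilities depends only on $g$.

For each $r$, add a variable choosing an $H$-minor-free graph $K_r$ on $\Omega_r\cup W$ with $\mathrm{cp}(K_r,W)=K'_r$, up to the names of vertices outside $W$. Such a graph has $v=O(t/g+g^2)$ vertices and $O(v)$ edges. The domain can thus be listed in time $v^{O(v)}$. This is $2^{O(t\log t)/g}$ if $t\ge g^3$, and is bounded in terms of $g$ otherwise.

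Require that no piece has an edge between two different parts $\Omega_r$. For each piece and each $r$, also require that all edges of the piece inside $\Omega_r\cup W$ belong to $K_r$. These constraints have arity at most three.

If they hold, then $J^*\subseteq\bigcup_r K_r$. This union is $H$-minor-free, because each $K_r$ is $W$-equivalent to $K'_r$. Conversely, if $J^*$ is $H$-minor-free, then the partition described above, with $K_r=J^*[\Omega_r\cup W]$ and $K'_r=\mathrm{cp}(K_r,W)$, satisfies all requirements.

The number of guesses and all domain sizes are moderate. So the whole algorithm runs in moderate time. Together with Proposition 7, this proves Theorem 3. ∎

## 9. What remains open

We do not claim that the bound in Theorem 1(a) is optimal. We do not know whether $\mathrm{FPT}=\mathrm{W}[\mathrm{SAT}]$ gives a fast algorithm for large trees, or whether the lower bound for medium trees extends to $\mathrm{fvs}+\mathrm{td}$ under $\mathrm{FPT}\ne\mathrm{W}[1]$. The question in [9] about $P_h$-Deletion parameterized by distance to a linear forest is also not settled here.
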